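\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\bd{\partial}
\def\rad{\operatorname{rad}}
\def\ext{\operatorname{ext}}
\def\plog{\operatorname{polylog}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The Geodesic 2-Center Problem in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a simple polygon with $n$ vertices, in which distances are measured along shortest paths. The \emph{geodesic 2-center problem} asks for the least radius at which two geodesic disks can cover a given subset of $P$. We give exact randomized algorithms for its two standard versions. If the subset is $P$ itself, the expected running time is $O(n\log^{O(1)}n)$. If it consists of $m$ points, the expected running time is $O(n+m\log^{O(1)}(n+m))$. Both bounds are optimal up to polylogarithmic factors. The best earlier bounds were $O(n^2\log^2 n)$ and $O(m(n+m)\log^3(n+m))$, respectively.
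\end{abstract}

\section{Introduction}

\subsection{Background}

Let $P$ be a closed simple polygon with $n$ vertices. For $x,y\in P$, write $\pi(x,y)$ for the shortest path from $x$ to $y$ in $P$, and $d(x,y)$ for its length. The \emph{geodesic disk} with center $c$ and radius $r$ is $D_r(c)=\{x\in P\mid d(x,c)\le r\}$. In the \emph{geodesic 2-center problem} we seek the smallest radius $r^*$ for which two such disks cover a target set, together with their centers. The target is either all of $P$ or a set $Q\subset P$ of $m$ points, called \emph{sites}.

When $P$ is convex, covering $Q$ is the planar Euclidean 2-center problem. After several near-quadratic solutions, Sharir~\cite{Sha} found a near-linear one. It was improved by Eppstein~\cite{Epp97}, Chan~\cite{Chan} and others, until Cho, Oh, Wang and Xue~\cite{COWX} reached the optimal bound $O(m\log m)$. Agarwal, Ben Avraham and Sharir~\cite{ABS} developed the approach further in three dimensions.

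The geodesic problem with one center is also well understood. Pollack, Sharir and Rote~\cite{PSR} computed the center of $P$ in $O(n\log n)$ time, and Ahn et al.~\cite{ABB} in $O(n)$ time. The center of $Q$ can be read off the geodesic farthest-site Voronoi diagram of Aronov, Fortune and Wilfong~\cite{AFW}, which Wang~\cite{Wang} constructs in $O(n+m\log m)$ time.

For two geodesic centers, the best bounds we know of are quadratic. Oh, De Carufel and Ahn~\cite{ODA} cover $P$ in $O(n^2\log^2n)$ time, and Oh, Bae and Ahn~\cite{OBA} cover $Q$ in $O(m(n+m)\log^3(n+m))$ time. Each algorithm examines linearly many ways to split a boundary, of $P$ or of the geodesic hull of $Q$, and spends at least linear time on each. Whether the near-linear Euclidean bound extends to polygons has remained open.

There are two obstacles to such an extension. The Euclidean algorithms guess the direction and position of the two centers from a grid of constant size. A polygon has no such grid, since a geodesic disk of radius $r$ may contain $\Omega(n)$ points at mutual distances larger than $r$. In addition, a single disk may have $\Omega(n)$ boundary arcs, so we cannot afford to store many intersections of disks explicitly.

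\subsection{Our results}

We solve both versions in near-linear time. We cover $P$ in $O(n\plog n)$ expected time (Theorem~\ref{thm:polygon}), and we cover $Q$ in $O(n+m\plog(n+m))$ expected time (Theorem~\ref{thm:sites}). The second bound is $O(n)$ when $m$ is smaller than $n$ by a suitable polylogarithmic factor. The exponents of the logarithms are large constants, which we have not tried to reduce.

Our starting point is the improved algorithm of~\cite{ABS}, which builds on~\cite{Epp92,Sha}. It identifies a subset of the input that one ball must cover, and pushes the center of that ball onto the boundary of the region allowed by this subset. The remaining points cut this boundary into few cells. The cells are visited along a tour, and each is tested in polylogarithmic time by combining precomputed structures. That paper also uses the 1-center radius to control how far apart the two centers are.

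We keep this plan, but replace its guessed orientations and separating planes by a metric argument. The sites at distance more than $\sqrt2\,r$ from the 1-center can be divided between two disks of radius $r$ in at most three ways. No other site can stop a center that moves towards the 1-center, until its disk reaches the 1-center. These two facts are the main new ingredient.

We work in the real RAM model, with constant-time operations on semi-algebraic sets of constant description complexity. As is customary for geodesic Voronoi diagrams, we assume \emph{general position}: no vertex of $P$ is equidistant from two sites, no point of $\bd P$ from three, and no point of $P$ from four. When the target is $P$, its vertices serve as the sites and $m=n$. We also assume that the vertices have distinct $x$-coordinates and that $m\ge3$. We put $N=n+m$.

Section~\ref{sec:sketch} outlines the two algorithms. The simpler one, for covering $P$, is given in Section~\ref{sec:polygon}, and the one for covering $Q$ in Section~\ref{sec:sites}. Both call a procedure for finding the smallest disk that encloses several preprocessed sets, which we postpone to Section~\ref{sec:radius}. Section~\ref{sec:discussion} lists some remaining questions.

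\section{Sketches of the Solutions}
\label{sec:sketch}

\subsection{Covering the polygon}

It suffices to cover two complementary arcs of $\bd P$. For each choice of one common endpoint of the arcs there is a best choice of the other, and the two advance in the same direction along $\bd P$. This leaves $O(n)$ pairs of edges that may contain the endpoints, as was already shown in~\cite{ODA}. For a fixed pair of edges, the larger of the two radii is a convex function of the two endpoints. We evaluate it in polylogarithmic time from $O(\log n)$ precomputed structures, and then minimize it in polylogarithmic time by parametric searching.

\subsection{Covering a set of sites}

Let $o$ be the 1-center of $Q$, and suppose that two disks of radius $r$ cover $Q$. Move each center towards $o$ for as long as its disk keeps its sites. If both disks end up containing $o$, then they cover complementary intervals of the circular order of the sites around $o$, and we can search these partitions directly. This parallels the case of nearby centers in~\cite{Epp97,Sha}.

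Otherwise, one center is stopped at distance more than $r$ from $o$. We show that it is stopped by a site far from $o$, and that the set $L$ of far sites in its disk is one of six explicit candidates. The center therefore lies on the side facing $o$ of $\bigcap_{q\in L}D_r(q)$. We sweep this region with a geodesic ray from $o$, so that each remaining site joins the cluster of $L$ at most once and leaves it at most once. This gives $O(m)$ partitions of $Q$, which we store in segment trees and test one by one. A parametric search on $r$ then yields $r^*$.

\section{Covering the Polygon}
\label{sec:polygon}

\subsection{Geodesics and radius queries}

The metric space $(P,d)$ is a CAT(0) space; see~\cite{Bis,BH}. We use the following standard facts.

\begin{itemize}
\item[(G1)] Shortest paths are unique and depend continuously on their endpoints, and a locally shortest path is shortest. If two points move at constant speeds along shortest paths, their distance is a convex function of time. In particular, disks are \emph{convex}: they contain the shortest path between any two of their points.

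\item[(G2)] If $x\in\pi(a,b)$ and $d(a,x)=t\,d(a,b)$, then every $p\in P$ satisfies
\[
d(p,x)^2\le(1-t)\,d(p,a)^2+t\,d(p,b)^2-t(1-t)\,d(a,b)^2 .
\]

\item[(G3)] For $p,q\ne o$, let $\angle_o(p,q)$ be the angle between the first segments of $\pi(o,p)$ and $\pi(o,q)$, measured inside $P$ and truncated at $\pi$. These angles satisfy the triangle inequality. Moreover, $\angle_o(p,q)$ is at most the corresponding angle of the Euclidean triangle with side lengths $d(o,p)$, $d(o,q)$, $d(p,q)$.

\item[(G4)] Two curves in $P$ whose four distinct endpoints alternate along $\bd P$ have a common point.
\end{itemize}

For $x\ne y$, let $\ext(x,y)$ be the first point of $\bd P$ reached by prolonging the last segment of $\pi(x,y)$ beyond $y$; if $y\in\bd P$ it is $y$ itself. By (G1), $y$ lies on $\pi(x,\ext(x,y))$. For a nonempty compact set $S\subseteq P$, put
\[
F_S(x)=\max_{q\in S}d(x,q),\qquad \rad(S)=\min_{x\in P}F_S(x),
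\]
and put $\rad(\emptyset)=0$. The function $F_S$ is convex along shortest paths. By (G2) it has a unique minimizer, the \emph{center} of $S$.

We will run several subroutines on arguments that are known only implicitly, so we specify how they may use their arguments. Let $z$ be a vector of $O(1)$ reals. A \emph{query with parameter $z$} is an algorithm that runs in $O(\plog N)$ time and accesses $z$ only by testing whether it lies in semi-algebraic sets of constant description complexity. It returns discrete data, or a semi-algebraic function of $z$ of constant description complexity. The sets and the function are computed from stored data and from the outcomes of earlier tests. Feeding the output of one query to another gives a query again, as long as the depth of such nesting is constant.

The next two statements are proved in Section~\ref{sec:radius}. The first is a form of multidimensional parametric searching~\cite{Meg,Tol}.

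\begin{lemma}
\label{lem:search}
{\rm (a)} Suppose that a query evaluates a predicate $A(z,t)$, for $t\in[0,1]$, which is false for $t<t^*(z)$ and true for $t>t^*(z)$, where $t^*(z)\in[0,1]$. Then $t^*(z)$ can be computed by a query.

{\rm (b)} Suppose that a query evaluates a function $f(z,x)$ that is continuous and convex in $x\in C$, where $C$ is a segment or a convex polygon with $O(1)$ edges. Then $\min_{x\in C}f(z,x)$, and a point attaining it, can be computed by a query with parameter $z$.
\end{lemma}

\begin{proposition}
\label{prop:radius}
After $O(n)$ preprocessing of $P$, any set $S$ of $k$ sites can be preprocessed in $O(k\plog N)$ expected time, so that the following holds. Let $U$ be the union of $O(\log N)$ preprocessed sets and of $O(1)$ arbitrary points of $P$. Then $F_U(x)$, $\rad(U)$ and the center of $U$ can be computed by queries whose parameters are the extra points (and $x$).
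\end{proposition}

Note that the cost of preprocessing $S$ depends only polylogarithmically on $n$.

\subsection{Solving the optimization problem}

Parametrize $\bd P$ by $v(t)$, with period $n$, so that the vertices correspond to the integers and $v$ is linear in between. For $\alpha\le\beta\le\alpha+n$, put
\[
A(\alpha,\beta)=\rad\bigl(v([\alpha,\beta])\bigr),\qquad
B(\alpha,\beta)=\rad\bigl(v([\beta,\alpha+n])\bigr).
\]
Both functions are continuous. The following lemma is due to~\cite{ODA}; we include a short proof.

\begin{lemma}
\label{lem:arcs}
The optimal radius for covering $P$ is $\min_{\alpha,\beta}\max\{A(\alpha,\beta),B(\alpha,\beta)\}$.
\end{lemma}

\begin{proof}
Suppose that $D_r(c_1)$ and $D_r(c_2)$ cover $P$. Let $W_1=\{x\mid d(x,c_1)<d(x,c_2)\}$ and $W_2=P\setminus W_1$. Then $W_i\subseteq D_r(c_i)$, and the triangle inequality gives $\pi(c_i,x)\subseteq W_i$ for every $x\in W_i$. By (G4), points of $W_1$ and $W_2$ cannot alternate along $\bd P$. Hence they divide $\bd P$ into two arcs, one of them possibly empty, whose closures have radius at most $r$.

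Conversely, let two disks cover the two closed arcs, and let $x\ne v(\alpha)$ be a point of $P$. Both disks contain $v(\alpha)$, and one of them contains $\ext(v(\alpha),x)$. By convexity, that disk contains $x$.
\end{proof}

\paragraph{Reducing to linearly many cells.}
As $\beta$ grows, $A$ does not decrease and $B$ does not increase; for $\alpha$ the roles are reversed. Let $\beta(\alpha)$ be the least $\beta$ with $A(\alpha,\beta)\ge B(\alpha,\beta)$. Equality holds there by continuity, so $\beta(\alpha)$ minimizes $\max\{A,B\}$ for the given $\alpha$.

The function $\beta(\alpha)$ is nondecreasing. Indeed, if $\alpha<\alpha'$ and $\beta'=\beta(\alpha')<\beta(\alpha)$, then
\[
A(\alpha,\beta')\ge A(\alpha',\beta')\ge B(\alpha',\beta')\ge B(\alpha,\beta'),
\]
contrary to the definition of $\beta(\alpha)$. Put $j_i=\lceil\beta(i)\rceil$ for $i=0,\ldots,n$, and note that $j_n=j_0+n$. Some optimal pair $(\alpha,\beta)$ thus lies in one of the $2n$ cells
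\[
C_{ij}=\bigl([i,i+1]\times[j-1,j]\bigr)\cap\{\alpha\le\beta\le\alpha+n\},
\qquad 0\le i<n,\quad j_i\le j\le j_{i+1}.
\]

\paragraph{Searching the cells.}
We build a balanced binary tree over the vertices of $P$ in boundary order, and apply Proposition~\ref{prop:radius} to the set of vertices below each node. These sets have total size $O(n\log n)$, and any run of consecutive vertices is the union of $O(\log n)$ of them. A disk that contains the endpoints of a segment in $P$ contains the segment, so for $(\alpha,\beta)\in C_{ij}$ we have
\begin{align*}
A(\alpha,\beta)&=\rad\{v(\alpha),v(i+1),\ldots,v(j-1),v(\beta)\},\\
B(\alpha,\beta)&=\rad\{v(\beta),v(j),\ldots,v(i+n),v(\alpha)\},
\end{align*}
where a run of vertices may be empty. Thus $A$ and $B$ can be evaluated by queries. In particular, each $j_i$ can be found by binary search in polylogarithmic time.

Both functions are convex on $C_{ij}$. To see this for $A$, move $(\alpha,\beta)$ linearly between two points of $C_{ij}$. At the same time, move a point $c$ at constant speed along the shortest path between the two corresponding centers. By (G1), the distance from $c$ to each of $v(\alpha),v(i+1),\ldots,v(j-1),v(\beta)$ is convex in time. It is therefore at most the linear interpolation of the two end values of $A$, and so is $A$ itself. The argument for $B$ is the same.

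By Lemma~\ref{lem:search}(b), we can minimize $\max\{A,B\}$ over each cell in polylogarithmic time. We return the centers of the two arcs of the best pair found, and obtain the following result.

\begin{theorem}
\label{thm:polygon}
Two congruent geodesic disks of minimum radius that cover a simple polygon with $n$ vertices, in general position, can be found in $O(n\plog n)$ expected time.
\end{theorem}

\section{Covering a Set of Sites}
\label{sec:sites}

\subsection{The decision procedure}
\label{sec:decision}

Given $r>0$, we wish to decide whether $r^*\le r$. Let $o$ be the center of $Q$ and let $r_0=\rad(Q)$; we compute both by Proposition~\ref{prop:radius}. Let $Q_0$ be the set of sites at distance exactly $r_0$ from $o$. By general position, $|Q_0|\le3$. Call a site $p$ \emph{far} if $d(o,p)>\sqrt2\,r$ and \emph{near} otherwise, and let $\Phi$ denote the set of far sites. For $S\subseteq Q$, put $K(S)=\bigcap_{q\in S}D_r(q)$.

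\paragraph{Guessing the far sites of a disk.}
For $b\in Q_0$, let
\[
L_b=\{p\in\Phi\mid \angle_o(p,b)<\pi/2\}.
\]
Let $\mathcal L$ consist of the nonempty sets among $L_b$ and $\Phi\setminus L_b$, for $b\in Q_0$. It has at most six members.

\begin{lemma}
\label{lem:far}
Suppose that $D_1=D_r(c_1)$ and $D_2=D_r(c_2)$ cover $Q$, and that $\Phi\ne\emptyset$. Then, for some $b\in Q_0$, the sets $\Phi\cap D_1$ and $\Phi\cap D_2$ are $L_b$ and $\Phi\setminus L_b$, in some order.
\end{lemma}

\begin{proof}
Let $p\in\Phi\cap D_i$, so that $c_i\ne o$. Consider the Euclidean triangle with the side lengths of $o,p,c_i$. Its angle at $o$ is acute, because $d(p,c_i)<d(o,p)$, and the sine of this angle is at most $r/d(o,p)<1/\sqrt2$. By (G3),
\begin{equation}
\label{eq:cone}
\angle_o(p,c_i)<\pi/4\qquad\text{for all } p\in\Phi\cap D_i .
\end{equation}

No direction from $o$ into $P$ makes an angle smaller than $\pi/2$ with every site of $Q_0$. A short step in such a direction would bring $o$ closer to all these sites, and would therefore decrease $F_Q$.

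Since $\Phi\neq\emptyset$, we have $Q_0\subseteq\Phi$. By (\ref{eq:cone}) and the preceding paragraph, neither disk contains all of $Q_0$. As $|Q_0|\le3$, we can number the disks and choose $b\in Q_0$ so that $b\in D_2$ and $\emptyset\ne Q_0\setminus\{b\}\subseteq D_1$.

We claim that $\angle_o(c_1,b)\ge3\pi/4$. If not, some direction between those of $c_1$ and $b$ makes an angle of at most $\pi/4$ with $c_1$ and less than $\pi/2$ with $b$. By (\ref{eq:cone}), it makes an angle smaller than $\pi/2$ with every site of $Q_0$, which is impossible.

The claim and (\ref{eq:cone}) give $\angle_o(p,b)>\pi/2$ for every $p\in\Phi\cap D_1$. Applying (\ref{eq:cone}) to both $p$ and $b$ gives $\angle_o(p,b)<\pi/2$ for every $p\in\Phi\cap D_2$. Every far site lies in one of the disks, so the lemma follows.
\end{proof}

\paragraph{Reducing to a one-dimensional search.}
The threshold $\sqrt2\,r$ is large enough for Lemma~\ref{lem:far}. It is also small enough to keep the near sites from obstructing a center that moves towards $o$.

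\begin{lemma}
\label{lem:pull}
Let $p$ be a near site, let $w\in D_r(p)$, and let $x\in\pi(o,w)$ satisfy $d(o,x)\ge r$. Then $x\in D_r(p)$.
\end{lemma}

\begin{proof}
Put $t=d(o,x)/d(o,w)$. Then $t\,d(o,w)^2=d(o,x)\,d(o,w)\ge r^2$, and (G2) yields
\[
d(p,x)^2\le 2(1-t)r^2+tr^2-(1-t)r^2=r^2. \qedhere
\]
\end{proof}

For $L\in\mathcal L$, a near site $p$, and $y\in\bd P$, define
\begin{align*}
I_L(p)&=\{u\in\bd P\mid \pi(o,u)\text{ meets }K(L\cup\{p\})\},\\
Q_L(y)&=L\cup\{q\in Q\setminus\Phi\mid y\in I_L(q)\}.
\end{align*}
Thus $I_L(p)$ is the shadow that $K(L\cup\{p\})$ casts on $\bd P$ from $o$. The next lemma is the geometric core of the algorithm.

\begin{lemma}
\label{lem:main}
If $r^*\le r$, then at least one of the following holds.
\begin{itemize}
\item[\rm(i)] $Q$ is covered by two disks of radius $r$ that both contain $o$.
\item[\rm(ii)] For some $L\in\mathcal L$ and $y\in\bd P$, both $Q_L(y)$ and $Q\setminus Q_L(y)$ have radius at most $r$.
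\end{itemize}
\end{lemma}

\begin{proof}
Let $D_r(c_1')$ and $D_r(c_2')$ cover $Q$, and put $Q_i=Q\cap D_r(c_i')$. Let $c_i$ be the first point of $\pi(o,c_i')$ for which $D_i=D_r(c_i)$ contains $Q_i$. Then $D_1$ and $D_2$ cover $Q$. If both contain $o$, then (i) holds. Assume therefore that $d(o,c_1)>r$, and put $L=\Phi\cap D_1$.

Consider a point $x\ne c_1$ of $\pi(o,c_1)$ with $d(o,x)\ge r$. By the choice of $c_1$, the disk $D_r(x)$ misses a site of $Q_1$. By Lemma~\ref{lem:pull} this site is far, so it belongs to $L$. Hence $L\ne\emptyset$, and Lemma~\ref{lem:far} gives $L\in\mathcal L$. Moreover, no such $x$ lies in $K(L)$. Put $y=\ext(o,c_1)$. Since $K(L)$ is convex and contains $c_1$, the point $c_1$ is the first point of $K(L)$ on $\pi(o,y)$.

Let $p$ be a near site. If $p\in D_1$, then $c_1\in K(L\cup\{p\})$, so $y\in I_L(p)$. Conversely, suppose that $\pi(o,y)$ contains a point $w$ of $K(L\cup\{p\})$. Then $c_1\in\pi(o,w)$, and Lemma~\ref{lem:pull} gives $p\in D_1$. We conclude that $Q_L(y)=Q\cap D_1$. The remaining sites lie in $D_2$, so (ii) holds.
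\end{proof}

\paragraph{Two disks that contain $o$.}
For each site $p\ne o$, put $\bar p=\ext(o,p)$. Order the sites circularly by the positions of the points $\bar p$ on $\bd P$, breaking ties arbitrarily. If $o$ is a site, insert it anywhere.

\begin{lemma}
\label{lem:order}
If $D_1=D_r(c_1)$ and $D_2=D_r(c_2)$ cover $Q$ and both contain $o$, then the circular order splits into two intervals, one contained in $D_1$ and the other in $D_2$.
\end{lemma}

\begin{proof}
Otherwise there are sites $p_1,p_2,p_3,p_4$, in this circular order, with $p_1,p_3\in D_1\setminus D_2$ and $p_2,p_4\in D_2\setminus D_1$. Each disk meets any shortest path from $o$ in an initial portion of that path. Consequently, no shortest path from $o$ contains both an odd-indexed and an even-indexed $p_i$. It follows that $\bar p_1,\ldots,\bar p_4$ are distinct, and they appear in this order on $\bd P$.

Let $u_i$ be the last point of $\pi(o,\bar p_i)$ in $D_1\cup D_2$, and call $\pi(u_i,\bar p_i)$ the $i$th \emph{tail}. For odd $i$, we have $u_i\in D_1$ and the tail avoids $D_2$. For even $i$, we have $u_i\in D_2$ and the tail avoids $D_1$. An odd tail and an even tail cannot share a point $w$, since $\pi(o,w)$ would then contain both corresponding sites.

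Join the odd tails by $\pi(u_1,c_1)\cup\pi(c_1,u_3)$. This curve lies in $D_1$. Its points are strictly closer to $c_1$ than to $c_2$, because this holds for $u_1$ and $u_3$. Join the even tails through $c_2$ in the same way. We obtain disjoint curves from $\bar p_1$ to $\bar p_3$ and from $\bar p_2$ to $\bar p_4$, contradicting (G4).
\end{proof}

Define the \emph{cost} of a partition of $Q$ into two sets as the larger of their radii. Every partition has cost at least $r^*$. Let $r_1$ be the least cost of a partition into two circular intervals. By Lemma~\ref{lem:order}, case (i) implies $r_1\le r$.

To compute $r_1$, we build a balanced tree over the sorted sites and preprocess the set below each node by Proposition~\ref{prop:radius}. Fix the first site of one interval. As the interval grows, its radius does not decrease and the radius of its complement does not increase, so the best length can be found by binary search. This takes $O(m\plog N)$ expected time over all first sites. The value $r_1$ does not depend on $r$.

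\paragraph{The shadows are arcs.}
We turn to case (ii). Fix $L\in\mathcal L$ and a site $q\in L$, and put $y_0=\ext(q,o)$. Every point of $\pi(o,y_0)$ is at distance at least $d(q,o)>r$ from $q$. Hence $\pi(o,y_0)$ avoids $K(L)$.

\begin{lemma}
\label{lem:shadow}
For each near site $p$, the set $I_L(p)$ is empty or a closed arc of $\bd P\setminus\{y_0\}$.
\end{lemma}

\begin{proof}
Put $K=K(L\cup\{p\})$. The set $I_L(p)$ does not contain $y_0$. It is closed, because $K$ is compact and shortest paths vary continuously.

Let $y_0,y_1,y_2,y_3$ be distinct points in this order on $\bd P$, with $y_1,y_3\in I_L(p)$. Choose $w_i\in K\cap\pi(o,y_i)$ for $i=1,3$. By (G4), the curve $\pi(y_1,w_1)\cup\pi(w_1,w_3)\cup\pi(w_3,y_3)$ has a point $w$ on $\pi(o,y_j)$, for some $j\in\{0,2\}$. If $w\in\pi(w_1,w_3)$, then $w\in K$ by convexity. If $w\in\pi(w_i,y_i)$, then $w_i\in\pi(o,w)\subseteq\pi(o,y_j)$. In either case $\pi(o,y_j)$ meets $K$. Therefore $j=2$, and $y_2\in I_L(p)$.
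\end{proof}

We compute these arcs as follows. We preprocess $L$ once. For each near site $p$, we find the radius and the center $w$ of $L\cup\{p\}$. If the radius exceeds $r$, then $I_L(p)$ is empty. Otherwise $w\ne o$, and $I_L(p)$ contains $\ext(o,w)$. A point $y\in\bd P$ belongs to $I_L(p)$ if and only if
\[
\min_{x\in\pi(o,y)}F_{L\cup\{p\}}(x)\le r .
\]
The point at a given fraction of the length of $\pi(o,y)$ can be found by a query (see Section~\ref{sec:radius}), and the function being minimized is convex in this fraction. By Lemma~\ref{lem:search}(b), the condition can be tested by a query with parameters $y$ and $r$. By Lemma~\ref{lem:shadow}, it is monotone on each of the two boundary arcs from $y_0$ to $\ext(o,w)$. Lemma~\ref{lem:search}(a) now shows that \emph{the endpoints of $I_L(p)$ can be computed by a query with parameter $r$.}

\paragraph{Constructing and searching the tour.}
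We sort the endpoints of the arcs $I_L(p)$ along $\bd P$, starting at $y_0$. The endpoints and the open arcs between them form a sequence of $O(m)$ cells, and $Q_L(y)$ is fixed on each cell. We call the resulting sequence of partitions the \emph{tour} of $L$.

Each site belongs to $Q_L(y)$ during at most one interval of the tour, and to its complement during at most two. As in~\cite{ABS,Epp92}, we store these intervals in two segment trees over the cells, one for each side of the partition. The sets at the nodes have total size $O(m\log m)$, and we preprocess each of them by Proposition~\ref{prop:radius}. Either side of a partition is the union of the $O(\log m)$ sets on a root-to-leaf path. We can therefore compute the costs of all partitions of the tour in $O(m\plog N)$ expected time.

We report that $r^*\le r$ if $r_1\le r$, or if one of the at most six tours contains a partition of cost at most $r$. A positive answer comes with a partition, and hence with two centers. A negative answer is correct by Lemmas~\ref{lem:main} and~\ref{lem:order}. Apart from the preprocessing of $P$, which is done once, the procedure takes $O(m\plog N)$ expected time.

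\subsection{Solving the optimization problem}

Only the construction of the tours depends on $r$; the cost of a given partition does not. We simulate this construction by Megiddo's parametric searching~\cite{Meg}.

We maintain values $r^-<r^*\le r^+$, starting with $r^-=0$ and $r^+=r_0$. Given $O(m)$ critical values, a binary search with $O(\log m)$ calls to the decision procedure shrinks the open interval $(r^-,r^+)$ until it contains none of them. We use this operation in three stages.

\begin{enumerate}
\item We apply it to the values $d(o,p)/\sqrt2$, for $p\in Q$. Then $\Phi$ and $\mathcal L$ are the same for all $r\in(r^-,r^+)$. We preprocess each $L\in\mathcal L$ and fix its point $y_0$.

\item We run the $O(m)$ queries that compute the arcs $I_L(p)$ side by side, leaving $r$ unspecified. In each round every query makes one test, whose outcome changes at $O(1)$ values of $r$. We apply the operation to all these values, which fixes the outcomes. After polylogarithmically many rounds, the position of every endpoint is a known semi-algebraic function of $r$ of constant description complexity.

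\item We sort the endpoints with a sorting network of depth $O(\log^2m)$~\cite{Bat}, treating each layer as one round. A last round detects which consecutive endpoints coincide.
\end{enumerate}

At the end, the tours are the same for all $r\in(r^-,r^+)$. Let $r_2$ be the least cost of a partition in these tours, or $\infty$ if $\mathcal L$ is empty. We claim that
\[
r^*=\min\{r^+,r_1,r_2\}.
\]
Each of the three values is at least $r^*$. If $r^*<r^+$, then our tours are those for the radius $r^*$, and Lemmas~\ref{lem:main} and~\ref{lem:order} give $\min\{r_1,r_2\}\le r^*$. This proves the claim. One more call to the decision procedure, at $r^*$, produces the centers. The total number of calls is polylogarithmic, so we have proved our main result.

\begin{theorem}
\label{thm:sites}
Let $Q$ be a set of $m$ points in a simple polygon with $n$ vertices, in general position. Two congruent geodesic disks of minimum radius that cover $Q$ can be found in $O(n+m\plog(n+m))$ expected time.
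\end{theorem}

\section{Efficient Computation of Geodesic Radii}
\label{sec:radius}

It remains to prove Lemma~\ref{lem:search} and Proposition~\ref{prop:radius}. They play the role that the emptiness test for spherical polytopes plays in~\cite{ABS}. For each preprocessed set we store only the vertices and the combinatorial structure of its farthest-site diagram. Implicit geodesic diagrams of this kind have been used before in~\cite{AAS,OA}.

\paragraph{Proof of Lemma~\ref{lem:search}.}
A query with parameters $(z,t)$ can be run at $t^+$, that is, just to the right of $t$. To do so, replace each test by the test of whether it succeeds at $(z,t+\varepsilon)$ for all sufficiently small $\varepsilon>0$. The new test is again semi-algebraic of constant description complexity.

For (a), we simulate the query for $A$ with $t$ unspecified. We maintain bounds $l\le t^*\le h$, initially $0$ and $1$, such that all tests made so far have fixed outcomes for $t\in(l,h)$. The outcome of the next test changes at $O(1)$ values of $t$, each a semi-algebraic function of $z$ of constant description complexity. For each such value $\tau\in(l,h)$, we evaluate $A$ at $\tau^+$. We set $h=\tau$ if the answer is true, and $l=\tau$ otherwise. The test then has a fixed outcome on $(l,h)$, and the simulation continues.

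At the end, $A$ is constant on $(l,h)$. We return $l$ if it is true there, and $h$ otherwise. The running time is at most quadratic in that of the original query. Each of $l$ and $h$ comes from a single test, so the description complexity does not accumulate, and the whole procedure is a query with parameter $z$.

For (b), first let $C$ be a segment, parametrized by $t\in[0,1]$. Running the query at $t^+$ gives a formula for $f$ just to the right of $t$, and one further test decides whether $f$ is nondecreasing there. We declare this predicate true at $t=1$. By convexity it is monotone in $t$, and its threshold is a minimizer, so (a) applies. If $C$ is a polygon, we use this case to minimize $f$ on a vertical segment of $C$, treating the abscissa as an additional parameter. The minimum is a continuous convex function of the abscissa, and we minimize once more. \qed

\paragraph{Preprocessing the polygon.}
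In $O(n)$ time we compute a triangulation of $P$ and its vertical decomposition into trapezoids~\cite{Cha}, a centroid decomposition of the adjacency tree of the trapezoids~\cite{GHLST}, and the following structures.

\begin{itemize}
\item The shortest-path structure of~\cite{GH,Her}. Given $x,y\in P$, it returns in $O(\log n)$ time the distance $d(x,y)$ and a representation of $\pi(x,y)$ that supports binary search. This gives the first and last segments of the path, and the point at any prescribed fraction of its length.
\item The ray-shooting structure of~\cite{HS}, which then gives $\ext(x,y)$ in $O(\log n)$ time.
\end{itemize}

These operations are queries in our sense. They make only algebraic comparisons of constant degree, and the distance is returned as $|xy|$ or as $|xu|+\delta+|u'y|$, for vertices $u,u'$ and a number $\delta$ computed from stored lengths. We also use a result of Oh and Ahn~\cite{OA}: after $O(n)$ preprocessing, the point equidistant from three given sites, if it exists, can be computed in $O(\log^2n)$ time. We apply it only to explicitly given sites.

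\paragraph{The farthest-site diagram.}
Let $S$ be a set of $k\ge2$ sites. The \emph{cell} $V(q)$ of $q\in S$ consists of the points of $P$ that are strictly farther from $q$ than from any other site of $S$. Under our general position assumption, the following properties are established in~\cite{AFW}.

\begin{itemize}
\item[(V1)] Exactly two points of $\bd P$ are equidistant from two given sites, and at most one point of $P$ is equidistant from three.
\item[(V2)] Every nonempty cell is connected and meets $\bd P$ in a single nonempty arc.
\item[(V3)] The points that lie in no cell form a tree. Its leaves are the endpoints of these arcs, and each inner vertex is incident to three cells.
\end{itemize}

List the sites with nonempty cells in the circular order of their arcs, and regard them as the corners of an abstract polygon. If there are at least three, then by (V2) and (V3) the triples that define the inner vertices form a triangulation $T(S)$ of this polygon. A triple belongs to $T(S)$ if and only if it has an equidistant point that is closer to every other site of $S$. If $S$ is a single site, or only two cells are nonempty, we evaluate $F_S$ directly.

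\paragraph{Constructing $T(S)$.}
We first find the circular order. For two sites $p,q$, the point $\ext(p,q)$ is farther from $p$ than from $q$, and the opposite holds at $\ext(q,p)$. By (V1), each of the two boundary arcs between these points contains exactly one point equidistant from $p$ and $q$. We find it by Lemma~\ref{lem:search}(a). The usual divide-and-conquer algorithm now computes the upper envelope of the functions $d(\cdot,q)$ on $\bd P$ in $O(k\plog N)$ time, since every intermediate envelope has linear size by (V2).

We discard the sites that do not appear on the envelope. In any subset of the remaining sites, cells can only grow. Hence all of them are nonempty, and the circular order is the inherited one.

We next use Chew's randomized incremental method~\cite{Chew}. Delete the sites from the circular list in random order, until three remain, and record the two neighbors of each site when it is deleted. Then insert them in reverse order, storing with each triangle its equidistant point.

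Suppose that $s$ is inserted into the current set $S'$, between $a$ and $b$. A triangle of $T(S')$ survives if and only if its equidistant point is closer to $s$ than to its own three sites. The survivors are precisely the triangles of $T(S'\cup\{s\})$ that avoid $s$. The destroyed triangles, if there are any, therefore triangulate the polygon spanned by the neighbors of $s$ in $T(S'\cup\{s\})$, which has $ab$ as a side. We find them by a search starting at $ab$, and join $s$ to the other sides of that polygon. If no triangle is destroyed, we just add $abs$.

The number of distance and equidistant-point computations is proportional to the degree of $s$ in $T(S'\cup\{s\})$. Since $s$ is a random corner of a triangulated polygon, its expected degree is less than four. Thus $T(S)$ is built in $O(k\plog N)$ expected time. Finally, we compute a centroid decomposition of its dual tree.

\paragraph{Evaluating $F_S(x)$.}
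We search the centroid decomposition, as is done for Euclidean diagrams in~\cite{ABD}. Let $q_1q_2q_3$ be the current centroid triangle, and let $v$ be its equidistant point, which is interior to $P$. The three paths $\pi(v,q_i)$ start in distinct directions. Otherwise two of them, having equal lengths, would separate at a vertex of $P$ equidistant from two sites.

Let $\xi_i$ be the direction opposite to the first segment of $\pi(v,q_i)$. Suppose that $\pi(v,y)$ starts in direction $\xi_i$. Then $d(y,q_i)=d(y,v)+d(v,q_i)$ by (G1). For $j\ne i$, the route from $y$ to $q_j$ through $v$ bends at $v$ and can be shortened. All other sites are closer to $v$ than $q_i$ is. Hence $y\in V(q_i)$.

Call the segment from $v$ to $\bd P$ in direction $\xi_i$ the $i$th \emph{spoke}. Except for $v$, it lies in $V(q_i)$. The three spokes cut $P$ into three sectors. If $x=v$, or if $\pi(v,x)$ starts along a spoke, then one of the $q_i$ is farthest from $x$ and we stop. Otherwise, by uniqueness of shortest paths, $\pi(v,x)$ meets the spokes only at $v$. Its first segment then identifies the sector containing $x$, say the one between the spokes of $q_1$ and $q_2$. We record $q_1,q_2,q_3$, and continue in the part of the current subtree beyond the side $q_1q_2$. When that part is empty, we return the largest distance from $x$ to a recorded site.

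To verify this, fix a site $s$ whose cell has $x$ in its closure, so that $F_S(x)=d(x,s)$. Suppose that $s\notin\{q_1,q_2,q_3\}$. The cell $V(s)$ is connected and avoids the spokes, so it lies in the sector of $x$, and so does its boundary arc. Hence $s$ lies strictly between $q_1$ and $q_2$ in the circular order, on the side away from $q_3$, and all triangles incident to $s$ lie beyond $q_1q_2$. Thus, until $s$ is recorded, the current subtree contains a triangle incident to $s$. The search is therefore correct. It has $O(\log k)$ steps and is a query with parameter $x$.

Taking the maximum over the preprocessed sets and the extra points that make up $U$, we obtain a query for $F_U(x)$.

\paragraph{Minimizing $F_U$.}
Inside a trapezoid $\tau$ of the vertical decomposition, shortest paths are segments, so $F_U$ is convex in the ordinary sense. By Lemma~\ref{lem:search}(b), a query computes its minimum $\mu_\tau$ over $\tau$ and a minimizer $x_\tau$.

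We search the centroid decomposition of the tree of trapezoids. At the current centroid $\tau$, we compute $\mu_\tau$, and also $\mu_{\tau'}$ for each trapezoid $\tau'$ that touches $\tau$. The vertices of $P$ have distinct abscissae, so there are $O(1)$ such $\tau'$, each within two steps of $\tau$ in the tree.

Consider the convex set $Z=\{x\mid F_U(x)<\mu_\tau\}$. If $Z$ is nonempty, the shortest path from $x_\tau$ to a point of $Z$ enters $Z$ immediately, by convexity of $F_U$. Then $\mu_{\tau'}<\mu_\tau$ for one of the trapezoids $\tau'$. So if no such $\tau'$ exists, $x_\tau$ is the center of $U$.

Suppose that such a $\tau'$ exists. The trapezoids containing any one point form a subtree, and $Z$ is connected, so the trapezoids meeting $Z$ form a subtree too. It contains $\tau'$ and every trapezoid that contains the center, but not $\tau$. We therefore continue in the branch at $\tau$ that contains $\tau'$.

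After $O(\log n)$ steps we reach the center of $U$ and obtain $\rad(U)$. Only the discrete choice of a branch passes from one step to the next, so the whole search is a query. This proves Proposition~\ref{prop:radius}. \qed

\section{Discussion and Open Problems}
\label{sec:discussion}

We have shown that both versions of the geodesic 2-center problem in a simple polygon can be solved in near-linear time. The nested parametric searches account for most of the logarithmic factors, and direct geometric searches should remove many of them. Can one reach $O(n+m\log m)$ time for $m$ sites, matching the Euclidean bound of~\cite{COWX}? Can the polygon itself be covered in linear time, as it can with one disk~\cite{ABB}?

It would also be interesting to find fast algorithms for three geodesic centers, and for two centers in a polygon with holes. In the latter setting disks need not be convex and (G2) fails, so Lemmas~\ref{lem:far} and~\ref{lem:pull} would both need substitutes.

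\end{document}
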